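\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[A short proof of spectral stability of weak QHD shocks]{A short proof of the spectral stability of weak dispersive shocks in viscous quantum hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Folino, Plaza and Zhelyazov proved that weak shock profiles of one-dimensional quantum hydrodynamics with linear viscosity are spectrally stable for speeds $0<s<\min\{2,(\gamma+1)/2\}\,c$, where $c$ is the sound speed at the left state and $\gamma$ is the adiabatic exponent. A short proof of this theorem is given. One barrier for a Riccati equation provides all that is needed about the profile, and a power of the density, used as a weight, turns the energy balance into a sum of squares. The same argument covers the optimal range $0<s<2c$, which confirms a conjecture of those authors.
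\end{abstract}

\maketitle

\section{Introduction}

This paper concerns shock profiles of the quantum hydrodynamics (QHD) system
\begin{equation}\label{QHD}
\begin{cases}
\rho_t+m_x=0,\\
m_t+\Big(\dfrac{m^2}{\rho}+\rho^\gamma\Big)_x=\mu m_{xx}+k^2\rho\Big(\dfrac{(\sqrt\rho)_{xx}}{\sqrt\rho}\Big)_x,
\end{cases}
\end{equation}
for a density $\rho>0$ and a momentum $m$, with constants $\gamma\ge1$ and $\mu,k>0$. These are the isentropic Euler equations, regularized by a linear viscosity and by the dispersive force of the Bohm potential.

Lattanzio, Marcati and Zhelyazov \cite{LMZa,LMZb} constructed profiles for \eqref{QHD}, located the essential spectrum for subsonic end states, and found numerical evidence that there are no unstable eigenvalues. Folino, Plaza and Zhelyazov \cite{FPZ} then proved spectral stability for sufficiently weak shocks with speed
\begin{equation}\label{oldrange}
0<s<\min\Big\{2c,\ \frac{\gamma+1}{2}\,c\Big\},
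\end{equation}
where $c$ is the sound speed at the left state. They conjectured that the second bound is unnecessary. Their proof, the only one we know, describes the profile by geometric singular perturbation theory. It continues with a weighted energy estimate in the spirit of Humpherys \cite{Hu}, whose remainders are bounded one by one and absorbed, and it takes the essential spectrum from \cite{LMZa}. Related estimates treat QHD with nonlinear viscosity \cite{FPZb}, again under a restriction on the speed, and Korteweg fluids \cite{FLP}, under a structural condition. For Korteweg fluids, whose viscous term is different, there are also nonlinear results based on weighted relative entropies \cite{HKKL,EKK}.

Our purpose is to give a simpler proof of the theorem of \cite{FPZ}. It rests on two observations.

First, if $P$ is the density profile and $q=P'/P$, then $q'/q$ solves a Riccati equation with a small invariant interval. This gives existence, monotonicity and the derivative bounds at once. No rescaling, slow manifold or decay rate is needed.

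Second, the coupling between density and momentum in the energy balance does not have to cancel. In \cite{FPZ} the weight is the one that makes it cancel, and the second bound in \eqref{oldrange} is what makes that weight increasing. We take instead the weight $P^{-N}$, which increases for every $N>0$, and use the coupling to complete a square. The result is an identity with no remainder, formula \eqref{identity}, whose coefficients are positive for an explicit $N$. It proves stability for all $0<s<2c$ (Theorem \ref{main}).

Several ingredients are classical. Integrated variables go back to Matsumura and Nishihara \cite{MN} and Goodman \cite{Go}. The idea that a steep monotone weight damps the transverse characteristic field is also Goodman's; see \cite{HZ} for its spectral form. The third-order term is paired with the differentiated mass equation, as in \cite{Hu,FPZ}. Our barrier is a variant of the phase-plane argument for monotone KPP and KdV--Burgers fronts \cite{KPP,BS}. The only results quoted without proof are the unstable manifold theorem for a planar saddle and Palmer's index theorem.

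Section \ref{sec:profile} constructs the profile. Section \ref{sec:spectral} reduces stability to an eigenvalue problem, which is settled in Section \ref{sec:energy}. Section \ref{sec:discussion} shows that the range of speeds is optimal.

\subsection*{On notation}
The numbers $\gamma\geq1$ and $\mu,k,s,P^->0$ are fixed, and
\[
\kappa:=k^2/2,\qquad c:=\sqrt{\gamma (P^-)^{\gamma-1}},\qquad P^+:=P^--\e,
\]
where the amplitude $\e>0$ is small. Constants in $\cO(\cdot)$ depend only on the fixed numbers. From now on $x$ denotes the coordinate moving with speed $s$. A prime means $d/dx$, a subscript $P$ means $d/dP$, and a bar is complex conjugation. All integrals and Sobolev spaces are over $\R$.

\section{Structure of weak shock profiles}\label{sec:profile}

The last term of \eqref{QHD} equals $\kappa(\rho(\log\rho)_{xx})_x=\kappa(\rho_{xx}-\rho_x^2/\rho)_x$. Hence, for a traveling wave $(\rho,m)=(P,J)$, both equations can be integrated once. The first gives $J=sP-A$ with $A$ constant. The second becomes
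\begin{equation}\label{ode}
P'=Pq,\qquad \kappa q'+s\mu q=\frac{f(P)}{P},\qquad\text{where}\quad f(P):=P^\gamma+\frac{A^2}{P}-B.
\end{equation}
The Rankine--Hugoniot conditions read $f(P^\pm)=0$. They determine the constant $B$ and
\[
A^2=P^+P^-\,\frac{(P^-)^\gamma-(P^+)^\gamma}{P^--P^+}.
\]
As in \cite{FPZ} we take $A>0$, which is the sign required by the Lax condition. A \emph{shock profile} is an orbit of \eqref{ode} going from $(P^-,0)$ to $(P^+,0)$.

The function $f$ is strictly convex. Thus it is negative exactly on $(P^+,P^-)$, and $f_P(P^-)>0$. On $[P^+,P^-]$ we have $A/P=c+\cO(\e)$, and therefore
\begin{equation}\label{fbounds}
f_P=\gamma P^{\gamma-1}-\frac{A^2}{P^2}=\cO(\e),\qquad f=\cO(\e^2),\qquad Pf_{PP}=(\gamma+1)c^2+\cO(\e).
\end{equation}

\subsection{Monotonicity}

\begin{lemma}\label{lem:profile}
For small $\e$ there is a shock profile, unique up to translation. On all of $\R$ it satisfies
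\begin{equation}\label{qbounds}
q<0,\qquad q=\cO(\e^2),\qquad |q'|+|q''|=\cO(\e)\,|q|.
\end{equation}
\end{lemma}

\begin{proof}
Let $G:=f_P-f/P$. Differentiating \eqref{ode} gives
\begin{equation}\label{qeq}
\kappa q''+s\mu q'=G(P)q.
\end{equation}
By \eqref{ode} and \eqref{qeq}, wherever $q\ne0$ the ratio $z:=q'/q$ satisfies
\begin{equation}\label{riccati}
(s\mu+\kappa z)P'=f(P),\qquad \kappa z'=G(P)-\kappa z^2-s\mu z.
\end{equation}
Put $\eta:=\frac{2}{s\mu}\max_{[P^+,P^-]}|G|$. By \eqref{fbounds}, $\eta=\cO(\e)$, so we may assume that $\kappa\eta<s\mu/2$. Then
\begin{equation}\label{barrier}
|G(P)|+\kappa\eta^2<s\mu\eta\qquad\text{for }P\in[P^+,P^-].
\end{equation}

The eigenvalues of \eqref{ode} at $(P^-,0)$ are the roots of $\kappa z^2+s\mu z=G(P^-)$. Since $G(P^-)>0$, this point is a saddle, and its positive eigenvalue $z_0$ is less than $\eta$. One branch of the unstable manifold starts in the quadrant $P>P^-$, $q>0$. It never leaves it, because $P$ and $e^{s\mu x/\kappa}q$ increase there. So only the other branch can be a profile. On that branch $q<0$ near $x=-\infty$ and $P'/(P-P^-)\to z_0$. The first equation of \eqref{riccati} then gives $s\mu+\kappa z\to G(P^-)/z_0$, that is, $z\to z_0$ as $x\to-\infty$.

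Let $(-\infty,x_0)$ be the maximal interval on which $q<0$ and $|z|<\eta$. There $s\mu+\kappa z>s\mu/2$. Hence the first equation of \eqref{riccati} gives $f(P)<0$, so that $P\in(P^+,P^-)$ and $q=\cO(\e^2)$. Suppose that $x_0<\infty$. By these bounds the orbit continues past $x_0$, and $q(x_0)<0$ because $q'=zq$ with $z$ bounded. Thus $|z(x_0)|=\eta$ and $(z^2)'(x_0)\geq0$. But \eqref{barrier} and the second equation of \eqref{riccati} give $zz'<0$ at $x_0$. Therefore $x_0=\infty$.

Now $P$ decreases to a limit, which is a zero of $f$ by the first equation of \eqref{riccati}. So $P\to P^+$, and $q\to0$ by the same equation. Finally $|q'|\le\eta|q|$, and \eqref{qeq} gives the bound on $q''$.
\end{proof}

\subsection{Subsonicity}

With the velocity $u:=J/P=s-A/P$, define the functions of $P$
\[
a:=\gamma P^{\gamma-1}-u^2,\qquad b:=s-2u=\frac{2A}{P}-s.
\]
Expanding $u^2$ and using \eqref{fbounds}, we find on $[P^+,P^-]$
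\begin{equation}\label{abounds}
a=f_P+sb=s(2c-s)+\cO(\e),\qquad Pa_P=(\gamma+1)c^2-2sc+\cO(\e).
\end{equation}
In particular, if $0<s<2c$ and $\e$ is small, then $a>0$ on $[P^+,P^-]$. In other words, the whole profile is subsonic.

\section{The spectral problem}\label{sec:spectral}

The linearization of \eqref{QHD} about the profile is $\cL W:=(\cB W)'$, where $W=(\tilde\rho,\tilde m)$ and
\[
\cB W:=\begin{pmatrix}
s\tilde\rho-\tilde m\\
-a\tilde\rho+b\tilde m+\mu\tilde m'+\kappa(\tilde\rho''-2q\tilde\rho'+q^2\tilde\rho)
\end{pmatrix}.
\]
This is the differential expression studied in \cite{FPZ}, where $-a$ and $b$ are called $f_1$ and $f_2$. We let $\cL$ act in $L^2\times L^2$ with the domain
\[
D:=\{W\in H^2\times H^1:\ \cB W\in H^1\times H^1\}.
\]
It is the closure of the operator defined on $H^3\times H^2$; see Remark \ref{rem:domain}. The spectrum $\sigma(\cL)$ consists of those $\lambda$ for which $\lambda-\cL:D\to L^2\times L^2$ is not a bijection with bounded inverse.

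\begin{definition}
The profile is \emph{spectrally stable} if $\sigma(\cL)\subset\{\Re\lambda<0\}\cup\{0\}$.
\end{definition}

\subsection{The essential spectrum}

We use the following standard fact, due to Palmer \cite{Pa}; for the $L^2$ setting see \cite{BG} and \cite[Section 3]{Sa}.

\begin{theorem}[Palmer]\label{palmer}
Let $M:\R\to\C^{n\times n}$ be continuous, with limits $M_\pm$ at $\pm\infty$ that have no eigenvalue in $i\R$. Then $d/dx-M:(H^1)^n\to(L^2)^n$ is Fredholm of index $n_--n_+$, where $n_\pm$ counts, with multiplicity, the eigenvalues of $M_\pm$ with positive real part.
\end{theorem}

\begin{lemma}\label{lem:fredholm}
Let $0<s<2c$ and let $\e$ be small. Then every $\lambda\in\sigma(\cL)\setminus\{0\}$ with $\Re\lambda\ge0$ is an eigenvalue of $\cL$.
\end{lemma}

\begin{proof}
Let $r=\tilde\rho'$ and let $\tau$ be the second component of $\cB W$. The problem $(\lambda-\cL)W=(g,h)$, $W\in D$, is equivalent to the following system for $Y=(\tilde\rho,r,\tilde m,\tau)\in(H^1)^4$:
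\begin{gather*}
\tilde\rho'=r,\qquad \tilde m'=sr-\lambda\tilde\rho+g,\qquad \tau'=\lambda\tilde m-h,\\
\kappa r'+\mu\tilde m'=\tau+(a-\kappa q^2)\tilde\rho+2\kappa qr-b\tilde m.
\end{gather*}
Solved for $Y'$, it reads $\cT Y:=Y'-M(P,q)Y=(0,-\mu g/\kappa,g,-h)$, with a matrix $M$ continuous in $(P,q)$.

Suppose that $M(P_0,0)$ has an eigenvalue $i\xi\in i\R$ for some $P_0\in[P^+,P^-]$. Then $\cL W=\lambda W$, with coefficients frozen at $(P_0,0)$, has a solution $e^{i\xi x}W_0\neq0$. With $\zeta:=\lambda-is\xi$, this means that
\begin{equation}\label{dispersion}
\zeta^2+(\mu\xi^2+2iu\xi)\zeta+\xi^2(a+\kappa\xi^2)=0.
\end{equation}
Here $\xi\ne0$ because $\lambda\ne0$, and then $\zeta\ne0$ because $a>0$. Dividing by $\zeta$ and taking real parts gives
\[
(\Re\lambda)\Big(1+\frac{\xi^2(a+\kappa\xi^2)}{|\zeta|^2}\Big)=-\mu\xi^2<0,
\]
a contradiction. So no eigenvalue of $M(P_0,0)$ meets $i\R$ as $P_0$ moves from $P^-$ to $P^+$. By Theorem \ref{palmer}, $\cT$ is Fredholm of index zero. If $\lambda$ were not an eigenvalue of $\cL$, then $\cT$ would be injective, hence boundedly invertible, and $\lambda$ would not belong to $\sigma(\cL)$.
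\end{proof}

\subsection{Eigenvalues and the integrated system}

Let $\cL W=\lambda W$ with $0\ne W\in D$ and $\lambda\ne0$. The pair $(\rho,m):=\lambda^{-1}\cB W$ lies in $H^1\times H^1$ and its derivative is $W$. It is therefore a nonzero element of $H^3\times H^2$, and its definition says that
\begin{subequations}\label{int}
\begin{align}
\lambda\rho&=s\rho'-m',\label{int1}\\
\lambda m&=-a\rho'+bm'+\mu m''+\kappa(\rho'''-2q\rho''+q^2\rho').\label{int2}
\end{align}
\end{subequations}

\section{The energy identity}\label{sec:energy}

For a constant $N>0$ let $w:=P^{-N}$, so that $w'=-Nqw=N|q|w$, and set
\begin{gather*}
\alpha:=w\big[a+\kappa(N-2)q'-\kappa(N-1)^2q^2\big],\qquad \beta:=w\,[b+\mu Nq],\\
\theta:=\kappa|q|\Big[\frac{sN}{2}-\frac{\kappa}{\mu}(N-1)^2|q|\Big].
\end{gather*}

\begin{lemma}[energy identity]\label{lem:identity}
Every solution $(\rho,m)\in H^3\times H^2$ of \eqref{int} satisfies
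\begin{equation}\label{identity}
\begin{aligned}
0={}&(\Re\lambda)\int\big(\alpha|\rho|^2+w|m|^2+\kappa w|\rho'|^2\big)\,dx\\
&+\frac1{2s}\int\big(\alpha'\,|s\rho-m|^2+(s\beta-\alpha)'\,|m|^2\big)\,dx\\
&+\int w\Big(\mu\Big|m'+\frac\kappa\mu(N-1)q\rho'\Big|^2+\theta|\rho'|^2\Big)\,dx.
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
By the product rule,
\begin{align*}
(w\rho')''&=w\big[\rho'''-2Nq\rho''+(N^2q^2-Nq')\rho'\big],\\
(qw\rho')'&=w\big[q\rho''+(q'-Nq^2)\rho'\big].
\end{align*}
Hence $w$ times \eqref{int2} is
\[
\lambda wm=-\alpha\rho'+\beta m'+\mu(wm')'+\kappa(w\rho')''+2\kappa(N-1)(qw\rho')'.
\]
Multiply this equation by $\bar m$, equation \eqref{int1} by $\alpha\bar\rho$, and the derivative of \eqref{int1} by $\kappa w\bar\rho'$. Take real parts and integrate by parts; all the coefficients involved are bounded, by Lemma \ref{lem:profile}. We obtain
\begin{align*}
(\Re\lambda)\int w|m|^2&=-\Re\int\alpha\rho'\bar m-\frac12\int\beta'|m|^2+\kappa\Re\int w\rho'\bar m''\\
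&\qquad-\int w\big(\mu|m'|^2+2\kappa(N-1)q\Re(\rho'\bar m')\big),\\
(\Re\lambda)\int\alpha|\rho|^2&=-\Re\int\alpha\rho\,\bar m'-\frac s2\int\alpha'|\rho|^2,\\
(\Re\lambda)\int\kappa w|\rho'|^2&=-\kappa\Re\int w\rho'\bar m''-\frac{\kappa sN}{2}\int w|q||\rho'|^2.
\end{align*}
Add the three equations. The terms with $m''$ cancel, and the two terms with $\alpha$ on the right sum to $\int\alpha'\Re(\rho\bar m)$. Now use
\[
\frac s2|\rho|^2-\Re(\rho\bar m)=\frac1{2s}\big(|s\rho-m|^2-|m|^2\big)
\]
and complete the square in $m'$. This gives \eqref{identity}.
\end{proof}

\begin{theorem}[spectral stability]\label{main}
Let $\gamma\ge1$, let $\mu,k,P^->0$, and let $0<s<2c$. There is $\bar\e>0$ such that the shock profile is spectrally stable whenever $0<P^--P^+<\bar\e$. In particular, this holds for every speed in the range \eqref{oldrange}.
\end{theorem}

\begin{proof}
Choose
\[
N:=\frac{(\gamma+1)c^2}{s(2c-s)},
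\]
which does not depend on $\e$. For a smooth function $\phi(P)$, and for $R\in\{q,q',q^2\}$, we have by \eqref{qbounds}
\[
(w\phi)'=w|q|\,(N\phi-P\phi_P),\qquad (wR)'=w(R'-NqR)=w|q|\,\cO(\e).
\]
Up to constant multiples of such terms $wR$, the function $\alpha$ equals $wa$, and $s\beta-\alpha$ equals $w(sb-a)=-wf_P$. Therefore, by \eqref{abounds} and \eqref{fbounds},
\begin{align*}
\alpha'&=w|q|\big(Na-Pa_P+\cO(\e)\big)=w|q|\big(2sc+\cO(\e)\big),\\
(s\beta-\alpha)'&=w|q|\big(Pf_{PP}-Nf_P+\cO(\e)\big)=w|q|\big((\gamma+1)c^2+\cO(\e)\big).
\end{align*}
Moreover $\alpha=w\big(s(2c-s)+\cO(\e)\big)$ and $\theta=\kappa|q|\big(sN/2+\cO(\e^2)\big)$. So for small $\e$ these four functions are positive on all of $\R$.

Suppose that $\lambda\in\sigma(\cL)\setminus\{0\}$ and $\Re\lambda\ge0$. By Lemma \ref{lem:fredholm}, $\lambda$ is an eigenvalue, so \eqref{int} has a nonzero solution in $H^3\times H^2$. Each line of \eqref{identity} is nonnegative and must therefore vanish. The second line gives $m=0$ and $s\rho-m=0$, a contradiction.
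\end{proof}

\begin{remark}\label{rem:domain}
In \cite{FPZ} the domain of $\cL$ is written as $H^3\times H^2$. Since $\lambda-\cL$ maps that space into $H^1\times L^2$, one must either take the closure in $L^2\times L^2$ or use $H^1\times L^2$ as the base space. Theorem \ref{main} covers both readings. Indeed, let $\Re\lambda\ge0$, $\lambda\neq0$. The proof shows that $(\lambda-\cL)^{-1}$ is bounded from $L^2\times L^2$ to $H^2\times H^1$; in particular $\cL$ is closed on $D$. If $g\in H^1$, the system in the proof of Lemma \ref{lem:fredholm} gives $\tilde m'\in H^1$ and then $r'\in H^1$. So $(\lambda-\cL)^{-1}$ maps $H^1\times L^2$ onto $H^3\times H^2$, which is the theorem for the base space $H^1\times L^2$. As that space is dense in $L^2\times L^2$, it also follows that $H^3\times H^2$ is a core for $\cL$.
\end{remark}

\section{Discussion and open problems}\label{sec:discussion}

The bound $s<2c$ cannot be relaxed. The reason is that supersonic constant states are not dissipative, as observed in \cite{PZ}. Since $f_P(P^-)>0$, we have $A/P^-<c$. If $s\ge2c$, then $u>c$ and $a<0$ at the left state. For small $\xi\ne0$ the two roots of \eqref{dispersion} at that state have a negative product, and their sum has negative real part. Hence one of them has positive real part. Cutting off the corresponding plane wave on long intervals receding to $-\infty$ produces approximate eigenfunctions, so $\sigma(\cL)$ meets $\{\Re\lambda>0\}$. Thus, for a fixed $s>0$, sufficiently weak profiles are spectrally stable if and only if $s<2c$.

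The argument depends on the sign of $P'$. It says nothing about the oscillatory profiles whose stability is suggested by the computations in \cite{LMZb}. Nor does it address nonlinear stability, for which \eqref{identity} may be a convenient starting point.

\end{document}
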